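\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop0}[thm0]{Proposition}
\newtheorem{coro0}[thm0]{Corollary}
\theoremstyle{definition}
\newtheorem{defn0}[thm0]{Definition}
\newtheorem{exa0}[thm0]{Example}
\newtheorem{rem0}[thm0]{Remark}

\begin{document}

\title[Truncated products in two variables]{Rank and multiplicative complexity of truncated products in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of multiplications needed to compute a truncated product of two power series in two variables, a problem posed by Sch\"onhage in 1995. We prove that the tensor rank and the multiplicative complexity both equal $n(3n-1)/2$ for the algebra $\C[x,y]/(x,y)^n$, and both equal $n(5n-3)/2$ for $\C[x,y]/(x^n,y^n)$. In both cases even the leading coefficient was unknown. For $\C[x,y]/(x^m,y^n)$ we find the exact value when $m$ divides $n$, and the asymptotic value $5mn/2$ in general. The lower bounds hold over every field. They come from the Hilbert functions of modules attached to a decomposition, which allow one to add Koszul flattenings of different degrees. The matching algorithms interpolate on a singular plane curve.
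\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $K$. A \emph{decomposition} of length $r$ of its multiplication is an identity
$$uv=f_1(u)g_1(v)w_1+\dots+f_r(u)g_r(v)w_r\qquad (u,v\in A),$$
where $f_j,g_j$ are linear forms and $w_j\in A$. The least possible length is the \emph{rank} $R(A)$. If the linear forms may depend on the pair $(u,v)$, the least length is the \emph{multiplicative complexity} $L(A)\leq R(A)$. Our aim is to compute these numbers for the two standard truncations of power series in two variables,
$$T_n=K[x,y]/(x,y)^n,\qquad B_{m,n}=K[x,y]/(x^m,y^n).$$

Truncated multiplication is a basic operation of computer algebra, see \cite{Schost}. The same algebras are also test cases for the gap between rank and border rank, see \cite{Zuiddam}. In one variable the answer is classical: over an infinite field, $K[x]/(x^n)$ has complexity $2n-1$, so truncation saves nothing.

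Sch\"onhage \cite{Schonhage} found that in two variables truncation does save multiplications. Over suitable fields he obtained
$$2n^2-1\leq L(B_{n,n})\leq 3n^2-2n,$$
while the full product costs $(2n-1)^2$. He found a similar saving for $T_n$, and he asked for the exact complexities. Bl\"aser \cite{Blaser98,Blaser03} extended the upper bounds to other monomial ideals and improved the lower bounds. To our knowledge, the best estimates have since been
\begin{gather*}
\left(\tfrac52-o(1)\right)\dim T_n\leq L(T_n)\leq R(T_n)\leq 3\dim T_n-2n,\\
\left(\tfrac73-o(1)\right)mn\leq L(B_{m,n})\leq R(B_{m,n})\leq (3-o(1))\,mn.
\end{gather*}

These lower bounds rely on the substitution method, see also \cite{AS,Blaser01}. Another source of lower bounds is given by the Koszul flattenings of Landsberg and Ottaviani \cite{LO}, which Landsberg \cite{Landsberg} combined with substitution in the case of matrix multiplication. A Koszul flattening alone cannot help here, because it bounds the border rank, which for our algebras equals the dimension (see \cite{BL}). After a substitution, the multiplication of $T_n$ becomes block triangular, with products of univariate polynomials on the diagonal. Each block is measured exactly by one Koszul flattening, but the degree of this flattening changes from block to block.

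We overcome this difficulty by attaching to a decomposition a chain of modules over an exterior algebra. A growth condition on their Hilbert functions shows that the contributions of all the blocks can be added, although they occur in different degrees. For the upper bounds, we regard the algebra as a finite subscheme of a singular plane curve, and we trade this scheme for a set of simple points of the curve. The two bounds meet. For $K=\C$ we obtain (Theorems \ref{thm:exact} and \ref{thm:box})
$$L(T_n)=R(T_n)=\frac{n(3n-1)}2,\qquad L(B_{n,n})=R(B_{n,n})=\frac{n(5n-3)}2.$$
Thus the known algorithm for $T_n$ is optimal, whereas for $B_{n,n}$ neither $7/3$ nor $3$ is the right constant. For $m\leq n$, both complexities of $B_{m,n}$ are $\frac52mn+O(n\sqrt m)$, and they equal $(5mn-2m-n)/2$ when $m$ divides $n$. When $m$ does not divide $n$, we do not determine the lower order terms. We also find the leading term for a staircase of any fixed shape (Theorem \ref{thm:shape}).

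Section \ref{sec:prel} collects the tools: substitution, Koszul flattenings and Hilbert functions of exterior modules. Section \ref{sec:lower} contains the main step, the lower bound. In Section \ref{sec:upper} we construct decompositions on singular curves. In Section \ref{sec:values} we compare the two bounds and give examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The field $K$ is arbitrary, unless otherwise stated. We set $S=K[[x,y]]$ and $\mm=(x,y)$. We denote by $P_d$ the $d$-dimensional space of polynomials in $t$ of degree smaller than $d$.

\begin{defn0}
Let $\beta:U\times V\to W$ be a bilinear map of finite dimensional spaces. A \emph{quadratic computation} of length $r$ for $\beta$ is an identity
\begin{equation}\label{eq:quad}
\beta(u,v)=\sum_{j=1}^r f_j(u,v)\,g_j(u,v)\,w_j,
\end{equation}
where $f_j,g_j$ are linear forms on $U\times V$ and $w_j\in W$. It is a \emph{decomposition} if each $f_j$ depends only on $u$ and each $g_j$ only on $v$. We denote by $L(\beta)$ and $R(\beta)$ the least length of a quadratic computation and of a decomposition, respectively.
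\end{defn0}

Neither number increases under an extension of $K$. If $K$ is infinite, $L(\beta)$ is the least number of nonscalar multiplications and divisions in a straight-line program for $\beta$, see \cite{BCS}.

\begin{rem0}\label{rem:polar}
For a symmetric bilinear map $\beta:X\times X\to W$, define $\beta^{(2)}:X^2\times X^2\to W$ by
$$\beta^{(2)}\big((u_1,u_2),(v_1,v_2)\big)=\beta(u_1,v_1)+\beta(u_2,v_2).$$
Then $R(\beta^{(2)})\leq 2L(\beta)$. Indeed, polarizing \eqref{eq:quad} at $z=(u_1,u_2)$ and $z'=(v_2,v_1)$ gives
$$\beta(u_1,v_1)+\beta(v_2,u_2)=\sum_{j=1}^r\big(f_j(z)g_j(z')+g_j(z)f_j(z')\big)w_j.$$
\end{rem0}

\subsection{Passing to a quotient}
The following argument is due to Alder and Strassen \cite{AS}, who apply it to the radical. We include it because we need other ideals.

\begin{prop0}\label{prop:AS}
Let $H$ be a proper ideal of a finite dimensional commutative local algebra $A$. Then $L(A)\geq L(A/H)+2\dim H$.
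\end{prop0}

\begin{proof}
Take a computation \eqref{eq:quad} for $A$ of length $r=L(A)$. Reorder the terms, and exchange some $f_j$ with $g_j$, so that $f_1,\dots,f_p$ are linearly independent on $H\times H$, with $p$ as large as possible. Then, for $j>p$, the restrictions of $f_j$ and $g_j$ to $H\times H$ are combinations of those of $f_1,\dots,f_p$. Let $Y\subset A\times A$ be the common kernel of $f_1,\dots,f_p$. We have $Y+(H\times H)=A\times A$.

Take $(a,b)\in Y\cap(H\times H)$. All $f_j,g_j$ with $j>p$ vanish at $(a,b)$, so $(u+a)(v+b)=uv$ for every $(u,v)\in Y$. The choice $(u,v)=(0,0)$ gives $ab=0$, hence $ub+va=0$ on $Y$. Now $Y$ contains pairs congruent to $(1,0)$ and to $(0,1)$ modulo $H$. They are the rows of an invertible matrix over $A$, so $a=b=0$.

It follows that $p=2\dim H$ and that $Y$ maps isomorphically onto $(A/H)^2$. Restricting \eqref{eq:quad} to $Y$ and reducing modulo $H$, we get a computation for $A/H$ of length $r-p$.
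\end{proof}

\subsection{Koszul flattenings}

\begin{defn0}[see \cite{LO}]
Let $\beta:U\times V\to W$ be bilinear, with $\dim W=k$, and let $0\leq q\leq k-1$. The \emph{Koszul flattening} of degree $q$ is the linear map
$$\beta^{\wedge q}:\Lambda^qW\otimes U\to\Hom(V,\Lambda^{q+1}W),\qquad \omega\otimes u\mapsto\big(v\mapsto\omega\wedge\beta(u,v)\big).$$
We set $\kappa_q(\beta)=\rk(\beta^{\wedge q})\big/\binom{k-1}q$.
\end{defn0}

Over $\C$, the next fact is the key step of \cite[Section 3]{LO}. We give a proof that works in every characteristic.

\begin{prop0}\label{prop:poly}
The multiplication $\beta:P_{k-q}\times P_{q+1}\to P_k$ satisfies $\kappa_q(\beta)=k$.
\end{prop0}

\begin{proof}
We may assume that $K$ is infinite. The target of $\beta^{\wedge q}$ has dimension $(q+1)\binom k{q+1}=k\binom{k-1}q$, so we must prove that $\beta^{\wedge q}$ is surjective.

For $u=\sum u_lt^l\in P_{k-q}$, set $\Delta(u)=u\wedge tu\wedge\dots\wedge t^qu$. Let $\omega$ be the same product with the factor $t^iu$ omitted. Then $\beta^{\wedge q}(\omega\otimes u)$ sends $t^i$ to $\pm\Delta(u)$ and the other monomials of $P_{q+1}$ to $0$. So it suffices to prove that the vectors $\Delta(u)$ span $\Lambda^{q+1}P_k$. Equivalently, we show that their coordinates are linearly independent polynomials in the $u_l$.

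These coordinates are the minors $\det(u_{j_s-i})_{0\leq i,s\leq q}$, for $0\leq j_0<\dots<j_q\leq k-1$, where $u_l=0$ unless $0\leq l\leq k-q-1$. The diagonal term $u_{j_0}u_{j_1-1}\cdots u_{j_q-q}$ is a nonzero monomial. Its indices are non-decreasing, so it determines $j_0,\dots,j_q$. Give $u_l$ the weight $l^2$. The term of a permutation $\tau$ has weight $\sum_i(j_{\tau(i)}-i)^2$, which by the rearrangement inequality is minimal only for the identity. Thus the parts of least weight of the minors are distinct monomials, and the minors are independent.
\end{proof}

\subsection{Hilbert functions of exterior modules}
We need the local LYM inequality for modules over an exterior algebra. For ideals, see \cite{AHH,SW}. The proof for modules is the same.

\begin{prop0}\label{prop:LYM}
Let $H$ be a vector space of dimension $h$, and let $F$ be a graded left submodule of the free module $(\Lambda H)^r$, whose basis is placed in degree $0$. Then $\dim F_q\big/\binom hq$ is a non-decreasing function of $q\in\{0,\dots,h\}$, and it is at most $r$.
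\end{prop0}

\begin{proof}
Fix a basis $e_1,\dots,e_h$ of $H$. The monomials of $(\Lambda H)^r$ correspond to pairs $(\Sigma,j)$, with $\Sigma\subset\{1,\dots,h\}$ and $1\leq j\leq r$. Order them first by $\sum_{i\in\Sigma}2^i$ and then by $j$. The set $M_q$ of leading monomials of nonzero elements of $F_q$ has cardinality $\dim F_q$.

Multiplication by $e_i$ kills the monomials containing $e_i$ and preserves the order of the others. So $(\Sigma,j)\in M_q$ and $i\notin\Sigma$ imply $(\Sigma\cup\{i\},j)\in M_{q+1}$. Counting these incidences in two ways gives $(h-q)|M_q|\leq(q+1)|M_{q+1}|$, which is the required monotonicity. The upper bound is clear.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Block triangular maps}

\begin{thm0}\label{thm:sum}
Let $\beta:U\times V\to W$ be bilinear, with $\dim W=k$. Let $U_1,\dots,U_s\subset U$ and $V_1,\dots,V_s\subset V$ be subspaces such that
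$$\beta(U_i,V_j)=0\quad\text{for } i<j,$$
and let $\beta_i:U_i\times V_i\to W$ be the restriction of $\beta$. Then, for any integers $0\leq q_1\leq\dots\leq q_s\leq k-1$,
$$R(\beta)\geq\kappa_{q_1}(\beta_1)+\dots+\kappa_{q_s}(\beta_s).$$
If $U=V$ and $\beta$ is symmetric, the same bound holds for $L(\beta)$.
\end{thm0}

\begin{proof}
We may assume that $K$ is infinite. Take a decomposition $\beta(u,v)=\sum_{j=1}^rf_j(u)g_j(v)w_j$ with all $w_j\neq0$, and consider the graded left $\Lambda W$-module
$$\Omega=\bigoplus_{j=1}^r\Lambda(W/Kw_j).$$
Choose a hyperplane $H\subset W$ that contains no $w_j$. It maps isomorphically onto each $W/Kw_j$, so $\Omega\cong(\Lambda H)^r$ as a $\Lambda H$-module.

For $u\in U$ set $f(u)=(f_1(u),\dots,f_r(u))\in\Omega_0$. Let $F^i$ be the $\Lambda W$-submodule of $\Omega$ generated by $f(U_1+\dots+U_i)$, with $F^0=0$, and set
$$\varphi_i(q)=\dim F^i_q\Big/\binom{k-1}q.$$
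Each $F^i$ is also a graded $\Lambda H$-submodule. By Proposition \ref{prop:LYM}, $\varphi_i$ is non-decreasing and at most $r$.

Now define
$$\psi_i:\Omega_q\to\Hom(V_i,\Lambda^{q+1}W),\qquad \psi_i(\omega_1,\dots,\omega_r)(v)=\sum_{j=1}^r g_j(v)\,\omega_j\wedge w_j.$$
This is well defined, because $\omega\wedge w_j$ depends only on the image of $\omega$ in $\Lambda^q(W/Kw_j)$. For $\omega\in\Lambda^qW$, $u\in U$ and $v\in V_i$ we have
$$\psi_i\big(\omega\cdot f(u)\big)(v)=\omega\wedge\beta(u,v).$$
Hence $\psi_i$ vanishes on $F^{i-1}_q$, and it maps $F^i_q$ onto the image of $\beta_i^{\wedge q}$. This gives $\varphi_i(q)\geq\varphi_{i-1}(q)+\kappa_q(\beta_i)$ for every $q$. Setting $q_0=0$ and using monotonicity, we get
$$\varphi_i(q_i)\geq\varphi_{i-1}(q_i)+\kappa_{q_i}(\beta_i)\geq\varphi_{i-1}(q_{i-1})+\kappa_{q_i}(\beta_i).$$
Summing over $i$, we find $r\geq\varphi_s(q_s)\geq\sum_i\kappa_{q_i}(\beta_i)$.

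For the last assertion, apply the bound to the map $\beta^{(2)}$ of Remark \ref{rem:polar} and to the subspaces $U_i\oplus U_i$ and $V_i\oplus V_i$. The flattening of the $i$-th block is the direct sum of two copies of $\beta_i^{\wedge q_i}$. Therefore $2L(\beta)\geq R(\beta^{(2)})\geq2\sum_i\kappa_{q_i}(\beta_i)$.
\end{proof}

\begin{coro0}\label{cor:blocks}
Let $\beta:X\times X\to Y$ be a symmetric bilinear map whose values span $Y$, and let $W\subset Y$ be a subspace of dimension $k$. Assume that there are subspaces $U_i,V_i\subset X$, for $1\leq i\leq s$, and integers $0\leq q_1\leq\dots\leq q_s\leq k-1$ such that:
\begin{itemize}
\item[(i)] $\beta(U_i,V_j)=0$ for $i<j$;
\item[(ii)] $\beta(U_i,V_i)\subset W$, and the map $U_i\times V_i\to W$ is isomorphic to the multiplication $P_{k-q_i}\times P_{q_i+1}\to P_k$.
\end{itemize}
Then $L(\beta)\geq\dim Y+(s-1)k$.
\end{coro0}

\begin{proof}
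In a shortest computation \eqref{eq:quad} the vectors $w_j$ span $Y$. So $\dim Y-k$ of them span a complement of $W$. If $\pi:Y\to W$ is the projection along this complement, then
$$L(\pi\circ\beta)\leq L(\beta)-(\dim Y-k).$$
Since $\pi$ is the identity on $W$, the symmetric map $\pi\circ\beta$ still satisfies (i) and (ii). Theorem \ref{thm:sum} and Proposition \ref{prop:poly} give $L(\pi\circ\beta)\geq sk$.
\end{proof}

\begin{exa0}\label{ex:T}
Take $X=Y=T_n$, and let $W$ be the space of forms of degree $n-1$, so that $k=n$. For $1\leq i\leq n$, let $U_i$ and $V_i$ be the spaces of forms of degree $n-i$ and $i-1$, and set $q_i=i-1$. Then (i) and (ii) hold, so
$$L(T_n)\geq\binom{n+1}2+(n-1)n=\frac{n(3n-1)}2.$$
\end{exa0}

\subsection{Powers of complete intersections}
For rectangular truncations we must replace $\mm$, in the previous example, with an arbitrary complete intersection.

\begin{thm0}\label{thm:lower}
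Let $J=(h_1,h_2)\subset\mm$ be an ideal of finite colength $\ell$ in $S$, and let $k\geq1$. If $I\subset J^k$ is an ideal of finite colength $N$, then
$$L(S/I)\geq 2N+\ell\binom k2-k.$$
\end{thm0}

\begin{proof}
Set $G=S/J$ and $Q=S/J^k$. Since $h_1,h_2$ is a regular sequence, $J^i/J^{i+1}$ is a free $G$-module on the monomials of degree $i$ in $h_1,h_2$. In particular $\dim Q=\ell\binom{k+1}2$. Let $E_i\subset S$ be the $K$-span of these monomials.

The algebra $G$ is Gorenstein. Let $\sigma$ generate its socle, and choose a chain of ideals $0=G_0\subset\dots\subset G_\ell=G$ with $\dim G_c=c$. By Gorenstein duality, the annihilator $(0:G_c)$ has dimension $\ell-c$. So, for $1\leq c\leq\ell$, we can choose
$$a_c\in G_c\setminus G_{c-1},\qquad b_c\in(0:G_{c-1})\setminus(0:G_c).$$
The product $a_cb_c$ is nonzero. It lies in the socle, because $\mm a_c\subset G_{c-1}$. After rescaling $b_c$, we have in $G$
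\begin{equation}\label{eq:dual}
a_cb_c=\sigma,\qquad a_{c'}b_c=0\quad\text{for }c'<c.
\end{equation}

Lift $\sigma,a_c,b_c$ to $S$. For $0\leq q\leq k-1$ and $1\leq c\leq\ell$, consider the following subspaces of $Q$:
$$W=\sigma E_{k-1},\qquad U_{q,c}=a_cE_{k-1-q},\qquad V_{q,c}=b_cE_q.$$
By the freeness of $J^i/J^{i+1}$, their dimensions are $k$, $k-q$ and $q+1$. Order the $k\ell$ pairs $(q,c)$ lexicographically, so that $q$ is non-decreasing. We check the conditions of Corollary \ref{cor:blocks}.

Let $(q',c')<(q,c)$. The product $U_{q',c'}V_{q,c}$ lies in the image of $a_{c'}b_cJ^{k-1+q-q'}$. If $q'<q$, this ideal is contained in $J^k$. If $q'=q$ and $c'<c$, the same is true by \eqref{eq:dual}. This proves (i).

For $u\in E_{k-1-q}$ and $v\in E_q$, \eqref{eq:dual} gives $(a_cu)(b_cv)=\sigma uv$ in $Q$. So the diagonal block is the multiplication of binary forms of degrees $k-1-q$ and $q$. This proves (ii).

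Thus $L(Q)\geq\dim Q+\ell k^2-k$. By Proposition \ref{prop:AS},
$$L(S/I)\geq L(Q)+2(N-\dim Q)\geq 2N-\ell\binom{k+1}2+\ell k^2-k,$$
which is the claim.
\end{proof}

\section{Decompositions on singular curves}\label{sec:upper}

The upper bound is a version, for singular and reducible curves, of the interpolation method of D.~V.~and G.~V.~Chudnovsky \cite{CC}, see also \cite{Ran}. Rational curves through a finite scheme are used to bound partially symmetric ranks in \cite{BBCG,CCS}.

\begin{defn0}
A reduced series $h\in\mm$ is \emph{split with $b$ branches} if the normalization $\widetilde C$ of $C=S/(h)$ is isomorphic to $K[[t]]^b$ as a $K$-algebra. We set $\delta(h)=\dim\widetilde C/C$.
\end{defn0}

Over an algebraically closed field, every reduced $h\in\mm$ is split. Recall that $\delta(h)$ is the sum of the $\delta$-invariants of the branches and of their pairwise intersection numbers.

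\begin{exa0}\label{ex:ordinary}
Assume that the initial form of $h$ is a product of $\nu$ pairwise non-proportional linear forms over $K$. Then $h$ factors into $\nu$ smooth, pairwise transversal branches. So $h$ is split, with $b=\nu$ and $\delta(h)=\binom\nu2$.
\end{exa0}

\begin{exa0}\label{ex:binomial}
Let $d=\gcd(m,n)$, $m=dm'$ and $n=dn'$. Assume that $K$ contains $d$ distinct $d$-th roots of unity $\zeta$. Then $h=x^m-y^n$ is the product of the $d$ branches $x^{m'}-\zeta y^{n'}$. The local ring of each branch is isomorphic to $K[[t^{m'},t^{n'}]]$, and any two branches have intersection number $m'n'$. So $h$ is split, with $b=d$ and
$$\delta(h)=d\,\frac{(m'-1)(n'-1)}2+\binom d2m'n'=\frac{mn-m-n+d}2.$$
\end{exa0}

\begin{thm0}\label{thm:upper}
Let $K$ be infinite, and let $I\subset\mm$ be an ideal of finite colength $N$ in $S$. If $I$ contains a series $h$ that is split with $b$ branches, then
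$$R(S/I)\leq2N+\delta(h)-b.$$
\end{thm0}

\begin{proof}
Write $\delta=\delta(h)$, $C=S/(h)\subset\widetilde C=K[[t]]^b$ and $I'=I/(h)$. The subspace $I'$ has codimension $N+\delta$ in $\widetilde C$, and $I'\subset t\widetilde C$. Moreover $I'\supset t^c\widetilde C$ for some $c$, because the product of $I'$ with the conductor of $C$ is an ideal of finite colength in $\widetilde C$, contained in $I'$.

\emph{Step 1: a complement of $I'$.} Let $\varepsilon_1,\dots,\varepsilon_b$ be the primitive idempotents of $\widetilde C$. By the Vandermonde determinant, the series $1/(1-\alpha t)$, with $\alpha\in K$, span $K[[t]]/(t^c)$. Hence the elements $\varepsilon_i/(1-\alpha t)$ span $\widetilde C/I'$. Those with $\alpha=0$ are independent modulo $I'$, since $I'\subset t\widetilde C$. So there are finite sets $\Gamma_1,\dots,\Gamma_b\subset K$, each containing $0$, such that the elements $\varepsilon_i/(1-\alpha t)$ with $\alpha\in\Gamma_i$ give a basis of $\widetilde C/I'$. Let $V\subset\widetilde C$ be their span and $d_i=|\Gamma_i|$. Then
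$$\widetilde C=V\oplus I',\qquad d_1+\dots+d_b=N+\delta.$$
As $I'\subset C$, the map $V\cap C\to C/I'=S/I$ is an isomorphism.

\emph{Step 2: the space of products.} The polynomial $D_i=\prod_{\alpha\in\Gamma_i}(1-\alpha t)$ has degree $d_i-1$, and $V\subset\bigoplus_i\varepsilon_iD_i^{-1}P_{d_i}$. Therefore the space
$$V'=\bigoplus_{i=1}^b\varepsilon_iD_i^{-2}P_{2d_i-1}$$
contains all products of two elements of $V$. It also contains $V$, since $1\in V$. In particular $V'+C=\widetilde C$, so
$$r:=\dim(V'\cap C)=\dim V'-\delta=2(N+\delta)-b-\delta=2N+\delta-b.$$

\emph{Step 3: interpolation.} The elements of $V'$ are rational functions on a disjoint union of $b$ lines. Since $K$ is infinite, the evaluations at the points $(i,\lambda)$ with $D_i(\lambda)\neq0$ span the dual of $V'$. Choose $r$ such points $p_1,\dots,p_r$ whose evaluations form a basis of $(V'\cap C)^*$, and let $z_1,\dots,z_r\in V'\cap C$ be the dual basis. For $u,v\in V\cap C$, the product $uv$ lies in $V'\cap C$. Hence
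$$uv=\sum_{j=1}^ru(p_j)\,v(p_j)\,z_j.$$
Modulo $I'$, this is a decomposition of length $r$ for $S/I$.
\end{proof}

The proof is an algorithm. Once the branches of $h$ are parametrized, it requires only linear algebra. The resulting decomposition is symmetric in $u$ and $v$.

\section{The complexity of truncated products}\label{sec:values}

\subsection{Triangular and square truncations}

\begin{thm0}\label{thm:exact}
Let $K$ be infinite, and let $I\subset\mm^\nu$, with $\nu\geq1$, be an ideal of finite colength $N$ in $S$. Assume that $I$ contains a series whose initial form is a product of $\nu$ pairwise non-proportional linear forms over $K$. Then
$$L(S/I)=R(S/I)=2N+\frac{\nu(\nu-3)}2.$$
In particular, for every $n\geq1$:
\begin{itemize}
\item[(i)] $L(T_n)=R(T_n)=n(3n-1)/2$;
\item[(ii)] $L(B_{n,n})=R(B_{n,n})=n(5n-3)/2$, if $K$ contains $n$ distinct $n$-th roots of unity.
\end{itemize}
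\end{thm0}

\begin{proof}
Theorem \ref{thm:lower}, with $J=\mm$ and $k=\nu$, gives $L(S/I)\geq2N+\binom\nu2-\nu$. Theorem \ref{thm:upper} and Example \ref{ex:ordinary} bound $R(S/I)$ from above by the same number. For (i), use any product of $n$ pairwise non-proportional linear forms. For (ii), use $x^n-y^n$.
\end{proof}

\subsection{Rectangular truncations}

\begin{thm0}\label{thm:box}
Let $K$ be infinite and $1\leq m\leq n$. Set $d=\gcd(m,n)$.
\begin{itemize}
\item[(i)] If $K$ contains $d$ distinct $d$-th roots of unity, then
$$L(B_{m,n})\leq R(B_{m,n})\leq\frac{5mn-m-n-d}2.$$
If in addition $m$ divides $n$, both inequalities are equalities.
\item[(ii)] Both $L(B_{m,n})$ and $R(B_{m,n})$ equal $\frac52mn+O(n\sqrt m)$, with an absolute implied constant and no assumption on roots of unity.
\end{itemize}
\end{thm0}

\begin{proof}
For $1\leq k\leq m$, the ideal $(x^m,y^n)$ lies in the $k$-th power of $J=(x^{\lfloor m/k\rfloor},y^{\lfloor n/k\rfloor})$. By Theorem \ref{thm:lower},
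\begin{equation}\label{eq:box}
L(B_{m,n})\geq2mn+\Big\lfloor\frac mk\Big\rfloor\Big\lfloor\frac nk\Big\rfloor\binom k2-k.
\end{equation}

(i) The upper bound follows from Theorem \ref{thm:upper} and Example \ref{ex:binomial}. If $m$ divides $n$, it equals $(5mn-2m-n)/2$, which is the right hand side of \eqref{eq:box} for $k=m$.

(ii) The middle term in the right hand side of \eqref{eq:box} is at least
$$\frac{mn}2\Big(1-\frac km\Big)\Big(1-\frac kn\Big)\Big(1-\frac1k\Big)\geq\frac{mn}2-nk-\frac{mn}{2k}.$$
The choice $k=\lceil\sqrt m\,\rceil$ gives the lower bound.

For the upper bound, let $w$ be the number of distinct prime divisors of $m$. By inclusion--exclusion, any $l$ consecutive integers include at least $2^{-w}l-2^w$ integers prime to $m$. Since $4^w=O(\sqrt m)$, there is an integer $n'$ prime to $m$ with $n\leq n'\leq n+O(\sqrt m)$. The series $x^m-y^{n'}$ belongs to $(x^m,y^n)$, and by Example \ref{ex:binomial} it is split with one branch over any field. Theorem \ref{thm:upper} gives
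$$R(B_{m,n})\leq2mn+\frac{(m-1)(n'-1)}2-1\leq\frac52mn+O(m\sqrt m).\qedhere$$
\end{proof}

\begin{rem0}
Sch\"onhage \cite{Schonhage} also considered truncation in one of the two variables only, and he expected that it saves nothing. This follows from Corollary \ref{cor:blocks}, and a single exterior degree is enough. Let $\beta$ be the product modulo $x^m$ of two polynomials of degree less than $m$ in $x$ and less than $n$ in $t$. Take $W=x^{m-1}P_{2n-1}$ and, for $1\leq i\leq m$, take $U_i=x^{m-i}P_n$, $V_i=x^{i-1}P_n$, $q_i=n-1$. We get
$$L(\beta)\geq m(2n-1)+(m-1)(2n-1)=(2m-1)(2n-1).$$
Over an infinite field, this is the cost of the full product by interpolation on a grid.
\end{rem0}

\subsection{Other shapes}
The constants $3$ and $5/2$ are instances of one formula, which involves the Hilbert--Samuel multiplicity $e(J)$ of an ideal $J$.

\begin{thm0}\label{thm:shape}
Let $K=\C$, let $J\subset\mm$ be an ideal of finite colength in $S$, and let $k\geq2$. Let $I$ be an ideal of colength $N$ with the same integral closure as $J^k$. Then
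$$2N+e(J)\binom{k-1}2-(k-1)\leq L(S/I)\leq R(S/I)\leq2N+e(J)\frac{k^2}2.$$
\end{thm0}

\begin{proof}
The ideal $J$ has a reduction $J_0=(h_1,h_2)$, whose colength is $e(J)$. By the Brian\c con--Skoda theorem, the integral closure of $J_0^k$ is contained in $J_0^{k-1}$. For these facts, see \cite[Chapters 8, 11 and 13]{HS}. Thus $I\subset J_0^{k-1}$, and Theorem \ref{thm:lower} gives the first inequality.

For the last inequality, let $\nu_p$ be the multiplicities of $I$ at its base points $p$, including the infinitely near ones. A general element $h\in I$ is reduced, has multiplicity $\nu_p$ at each $p$, and has no other singular infinitely near point. Two general elements share only the base points. Hence $\delta(h)=\sum_p\binom{\nu_p}2$ and, by Noether's formula, $e(I)=\sum_p\nu_p^2$; see \cite[Chapters 3 and 7]{Casas}. So $\delta(h)\leq e(I)/2=k^2e(J)/2$, and Theorem \ref{thm:upper} applies.
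\end{proof}

For instance, let $J$ be a monomial ideal. Let $a$ be the area under its staircase and $a'=e(J)/2$ the area under its Newton polygon. If $I$ is obtained by dilating the staircase by a factor $k$, then both complexities of $S/I$ are $(2a+a')k^2+O(k)$ as $k\to\infty$.

\subsection{Examples}
We work over $\C$.

\begin{exa0}
We run the algorithm of Theorem \ref{thm:upper} for $B_{2,2}$. After a linear change of coordinates, $I=(xy,x^2+y^2)$. Take $h=xy$. Then $C$ consists of the pairs of series with the same constant term, and $I'=\C(t^2,t^2)+t^3\widetilde C$.

The sets $\Gamma_1=\{0,1,-1\}$ and $\Gamma_2=\{0,1\}$ satisfy Step 1. Indeed, if $(u_1,u_2)\in V\cap I'$, then $u_2\in D_2^{-1}P_2$ is divisible by $t^2$, so $u_2=0$. Then $u_1\in D_1^{-1}P_3$ is divisible by $t^3$, so $u_1=0$. Five general points on the first line and two on the second determine an element of $V'\cap C$. We recover the known value $R(B_{2,2})=7$.
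\end{exa0}

\begin{exa0}
The table compares the rank of $B_{n,n}$ with the lower bounds listed in \cite{Zuiddam} and with Sch\"onhage's number of multiplications.
\begin{center}
\begin{tabular}{l|ccccc}
$n$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
lower bound in \cite{Zuiddam} & $7$ & $18$ & $33$ & $53$ & $78$\\
$L(B_{n,n})=R(B_{n,n})$ & $7$ & $18$ & $34$ & $55$ & $81$\\
$3n^2-2n$ & $8$ & $21$ & $40$ & $65$ & $96$
\end{tabular}
\end{center}
\end{exa0}

\begin{rem0}
We do not know whether the upper bound of Theorem \ref{thm:box}(i) is always attained when $m$ does not divide $n$. More generally, one may ask whether, over $\C$, the rank of every algebra $S/I$ of finite dimension $N$ equals the minimum of $2N+\delta(h)-b$ over the reduced series $h\in I$.
\end{rem0}

\end{document}
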